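\documentclass[12pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\hS}{\widehat S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\operatorname{span}}
\newcommand{\cls}{\operatorname{\overline{span}}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\id}{\operatorname{id}}
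\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}

\title{Product systems of symmetric Markov semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the product systems, and with them the minimal dilations, of tracially symmetric Markov semigroups on semifinite von Neumann algebras. No boundedness or regularity of the generator is required. Two such product systems are Morita equivalent, compatibly with the traces, if and only if the Cipriani--Sauvageot derivations are linked by an equivalence bimodule with a connection. In particular, these product systems have an index, although in general they are not spatial. Unlike for bounded generators, the index is not a complete invariant. We determine exactly when two heat semigroups on irrational noncommutative two-tori have stably cocycle conjugate dilations, and find that the dilation remembers the Morita class of the rotation $C^*$-algebra.
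\end{abstract}

\section{Introduction}

By Cooper's theorem \cite{Coo}, in its Hilbert module version due to Bhat and Skeide \cite{BS15}, a pure strongly continuous semigroup of adjointable isometries is the right shift on some $L^2(\R_+,F)$. So a single infinitesimal object, the multiplicity module $F$, classifies the semigroup. The second quantized counterpart of this fact is the basic classification result for quantum dynamics. For $\cB(H)$ it goes back to Arveson \cite{Arv89,Arv03} and Powers \cite{Pow}.

\begin{thm}[Barreto, Bhat, Liebscher, and Skeide \cite{BBLS}]\label{BBLSthm}
The product system of a uniformly continuous Markov semigroup on a von Neumann algebra consists of the time ordered Fock modules over $L^2([0,t],F)$ for some correspondence $F$. This correspondence, the index, is a complete isomorphism invariant.
\end{thm}

For unbounded generators, that description breaks down. The known notions of index need a central unit \cite{Ske06} or uniformly continuous units \cite{KeVu}. By a result of Fagnola, Liebscher, and Skeide, already the product systems of Brownian motion and of the Ornstein--Uhlenbeck process have no such units. See the introduction of \cite{Ske16}, where the classification of product systems is pointed out as largely open.

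We solve this classification problem for the Markov semigroups that are symmetric with respect to a trace (Theorem \ref{main}). The class contains the two examples just mentioned, the heat semigroups of closed manifolds and of noncommutative tori, and the semigroups of conditionally negative functions on groups. The invariant is again infinitesimal. It consists of a bimodule \emph{and} a derivation into it, the latter taken up to connections.

We fix some terminology. All von Neumann algebras have separable predual, and all traces are normal, faithful, and semifinite. We write $\langle\cdot,\cdot\rangle$ for algebra-valued inner products and $(\cdot|\cdot)$ for scalar ones. Both are linear in the second variable.

\begin{itemize}
\item
A \emph{Markov semigroup} $T$ on $\cB$ is a pointwise $\sigma$-weakly continuous semigroup of normal unital completely positive maps. Its \emph{product system} \cite{BS00} consists of von Neumann correspondences $E_t$ over $\cB$ with an associative product $E_s\odot E_t=E_{s+t}$, which we write as juxtaposition. It has a \emph{unit} $\xi_t\in E_t$, with $\xi_s\xi_t=\xi_{s+t}$ and $\langle\xi_t,b\xi_t\rangle=T_t(b)$. The unit is \emph{generating}: $E_t$ is the strongly closed span of the \emph{words}
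\begin{equation}\label{word}
a_0\xi_{t_1}a_1\cdots\xi_{t_n}a_n\qquad(a_k\in\cB,\ t_1+\dots+t_n=t).
\end{equation}

\item
Let $\Theta$ be an $E_0$-semigroup on $M$, and let $q$ be a projection with central support $1$ and $\Theta_t(q)\ge q$. The spaces $\Theta_t(q)Mq$ form a product system over $qMq$, with left action via $\Theta_t$ and with unit $q$. The \emph{minimal dilation} of $T$ is the unique such triple $(M,\Theta,q)$ for which $\Theta_t(q)\uparrow1$ and this product system and unit are those of $T$; see \cite{BS00,Ske16}. A trace on $\cB=qMq$ extends uniquely to $M$.

Two minimal dilations $\Theta^1,\Theta^2$ are \emph{stably cocycle conjugate} if $\Theta^1\otimes\id_{\cB(\ell^2)}$ is conjugate to a perturbation of $\Theta^2\otimes\id_{\cB(\ell^2)}$ by a strongly continuous unitary cocycle. We require the conjugacy to preserve the given traces up to a constant. For factors this is automatic.

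\item
A \emph{linking algebra} for $(\cB_1,\tau_1)$ and $(\cB_2,\tau_2)$ is a pair $(N,\tau)$ with projections $p_1+p_2=1$ of central support $1$ such that $p_iNp_i=\cB_i$ and $\tau$ restricts to multiples of the $\tau_i$. We then rescale the $\tau_i$ to be these restrictions.

The product systems $E^i$ of Markov semigroups $T^i$ on $\cB_i$ are \emph{Morita equivalent} if some linking algebra carries a Markov semigroup $S$ which restricts to $T^i$ on $\cB_i$ and whose product system satisfies
\begin{equation}\label{Morita}
p_iE_tp_i=E^i_t\qquad(i=1,2).
\end{equation}
In other words, $E^2\cong X^*\odot E^1\odot X$ for $X=p_1Np_2$, and the mixed inner products of the two units depend continuously on $t$.

\item
$T$ is \emph{symmetric} if $\tau(T_t(a)b)=\tau(aT_t(b))$ for all $a,b\ge0$. Then $T_t=e^{-tL}$ on $L^2(\cB)$ with $L\ge0$, and $Q(x)=\|L^{1/2}x\|_2^2$ is the \emph{Dirichlet form}. The \emph{Dirichlet algebra} $\cC_T=\cB\cap\dom Q$ is a $*$-algebra and a core for $Q$; see \cite{DL}.

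\item
A \emph{calculus} $(\cA,F,D)$ on $(N,\tau)$ consists of a $*$-algebra $\cA\subset N\cap L^2(N)$ dense in $L^2(N)$, a Hilbert space $F$ with commuting nondegenerate left and right $*$-actions of $\cA$ that are contractive for the operator norm, and a derivation $D\colon\cA\to F$. It is \emph{real} if there is an antiunitary involution $J$ on $F$ with $J(avb)=b^*J(v)a^*$ and $JD(a)=D(a^*)$.

We use two results of Cipriani and Sauvageot \cite{CS}. Firstly, a symmetric $T$ has a unique real calculus $(\cC_T,F_T,\delta)$ with $\|\delta a\|^2=Q(a)$ and $F_T=\cls\delta(\cC_T)\cC_T$. The actions on the \emph{tangent bimodule} $F_T$ need not be normal. Secondly, if the derivation $D$ of a real calculus is closable on $L^2(N)$, then the closure of $\|D\cdot\|^2$ is the form of a symmetric semigroup of normal completely positive contractions on $N$.
\end{itemize}

From now on, $T^1$ and $T^2$ are symmetric Markov semigroups on $(\cB_i,\tau_i)$, with forms $Q_i$ and calculi $(\cC_i,F_i,\delta_i)$.

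\begin{defi}\label{link}
A \emph{link} between $\delta_1$ and $\delta_2$ is a calculus $(\cA,F,D)$ on a linking algebra such that, with $\cA_{ij}=p_i\cA p_j$:
\begin{enumerate}
\item[(L1)] $\cA_{ij}\subset\cA$ and $D(\cA_{ij})\subset p_iFp_j$. (The $p_i$ act on $F$ as multipliers.)
\item[(L2)] For $i=1,2$ we have $\cA_{ii}\subset\cC_i$, the $\cA_{ii}$-bimodule $p_iFp_i$ is identified unitarily with $F_i$ in such a way that $D=\delta_i$ on $\cA_{ii}$, and $F=\cls\cA F_i\cA$.
\item[(L3)] $\ls\cA_{12}\cA_{21}$ is a core for $Q_1$, and $\ls\cA_{21}\cA_{12}$ is a core for $Q_2$.
\end{enumerate}
\end{defi}

This is a short way of saying that $\cA_{12}$ is a pre-equivalence bimodule between cores, that it transports $F_2$ to $F_1$, and that it carries a Hermitian connection $\nabla=D|_{\cA_{12}}$:
\[
\nabla(axb)=\delta_1(a)xb+a\nabla(x)b+ax\delta_2(b).
\]
No condition is imposed on the curvature, and $D$ is not assumed to be closable.

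\begin{thm}\label{main}
For symmetric Markov semigroups $T^1$ and $T^2$, the following are equivalent.
\begin{enumerate}
\item Their minimal dilations are stably cocycle conjugate.
\item Their product systems are Morita equivalent.
\item There is a link between $\delta_1$ and $\delta_2$.
\item There is a real link between $\delta_1$ and $\delta_2$.
\end{enumerate}
In (2), (3), and (4) the same linking algebra can be used.
\end{thm}

We then call $T^1$ and $T^2$ \emph{equivalent}. The choice $N=M_2(\cB)$ gives the classification of the product systems up to isomorphism. The equivalence of (1) and (2) is essentially Skeide's \cite{Ske16}; what is new is their equivalence with (3) and (4). Section \ref{exSEC} contains consequences and examples. The proof, in Section \ref{proofSEC}, does not depend on them.

For commutative algebras, the question is close to that of absolute continuity of symmetric Markov processes, treated with path space methods in \cite{Fit,CFTYZ}. The product system of the heat semigroup of a manifold was described by Sawada \cite{Saw}. Equivalence bimodules with connections are Connes' idea \cite{Con80,Con94}. For tori and constant curvature they give the complete Morita equivalence of Schwarz \cite{Sch}.

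\paragraph{Motivation for the proof.}
In \cite{BS15}, the multiplicity module of a shift is extracted by averaging over time. We extract the calculus from the product system in the same spirit. The derivation is the limit of the rescaled commutators $\ve^{-1/2}(x\xi_\ve-\xi_\ve x)$. Given any vector in $E_t$, we compress it to a window $[s,s+\ve]$, remove the part along the unit, rescale, and integrate over $s$. A martingale estimate, as in Clark's formula, shows that this operation stays bounded as $\ve\to0$. It sends the words in one unit into the tangent bimodule of that unit. If two units generate the same product system, then the words in the second are limits of words in the first, and this forces (L2). A second average, with a window of length zero, forces (L3). The two units are handled together by Connes' $2\times2$ matrix trick.

For the converse, a real link defines a Dirichlet form, hence a semigroup, on the linking algebra. We project its unit onto the subsystem generated by one corner. By (L2) and (L3) the projection does not change the form on a core, and therefore it does not change the unit.

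\section{Consequences and (counter)examples}\label{exSEC}

Call $v\in F_T$ \emph{normal} if $a\mapsto(v|av)$ and $a\mapsto(v|va)$ extend to normal functionals on $\cB$. The normal vectors form a closed subbimodule, on which the actions extend to normal actions of $\cB$. We call this correspondence the \emph{index} $\operatorname{ind}T$. In all examples below it is the whole of $F_T$.

\begin{cor}\label{indcor}
If the product systems are Morita equivalent via $X$, then
$\operatorname{ind}T^2\cong X^*\odot\operatorname{ind}T^1\odot X$.
In particular, for semigroups on factors of type $\mathrm{II}_1$, the von Neumann dimension of the index as a right module is an invariant of the minimal dilation under stable cocycle conjugacy.
\end{cor}

\begin{proof}
The normal vectors of a link form a normal $N$-bimodule $G$. By Corollary \ref{corecor}, normality of a vector in $F_i$ may be tested on $\cA_{ii}$. So $p_iGp_i=\operatorname{ind}T^i$. Every normal $N$-bimodule satisfies $p_2Gp_2=X^*\odot p_1Gp_1\odot X$. Dimension is multiplicative, and the right dimensions of $X$ and $X^*$ are reciprocal.
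\end{proof}

The next corollary is a noncommutative Girsanov theorem.

\begin{cor}\label{Gir}
Let $T^1,T^2$ act on the same $(\cB,\tau)$ with $\tau(1)<\infty$, and let the unital $*$-subalgebra $\cK\subset\cB$ be a core for both forms. Suppose that $F_1=F_2$ as $\cK$-bimodules and that $\delta_2(a)=\delta_1(a)+a\zeta-\zeta a$ on $\cK$ for some $\zeta\in F_1$. Then the product systems are isomorphic.
\end{cor}

\begin{proof}
Take $\cA=M_2(\cK)$, $F=M_2(F_1)$, and $D=\id\otimes\delta_1+[\,\cdot\,,\operatorname{diag}(0,\zeta)]$.
\end{proof}

Bounded derivations into Hilbert space bimodules are inner. This explains why no derivation appears in Theorem \ref{BBLSthm}.

\begin{ex}
Let $b$ be a $1$-cocycle with total range for an orthogonal representation of a countable group $\Gamma$ on $K$. Put $T_t(u_g)=e^{-t\|b(g)\|^2}u_g$ on the group von Neumann algebra. Then $F_T=K_\C\otimes\ell^2(\Gamma)$ and $\delta(u_g)=ib(g)\otimes u_g$. By Corollary \ref{Gir}, cohomologous cocycles with total range give isomorphic product systems. By Corollary \ref{indcor}, for groups with infinite conjugacy classes the dilation determines $\dim K$.
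\end{ex}

\begin{ex}
Let $T^1,T^2$ be the heat semigroups of compact Riemannian manifolds, with Neumann conditions if there is a boundary. Then $F_i$ consists of the square integrable vector fields, and its two actions agree. Suppose there is a link. The $p_i$ are abelian projections with the same central support, so $N=M_2(\cB)$ with $\cB$ commutative, and $\cA_{12}$ is a space of functions.

For $x,y,z\in\cA_{12}$ put $f=x\bar y$ and apply $D$ to $(xy^*)z=z(y^*x)$. The two actions of $f$ agree on $p_1Fp_2=\cls F_1\cA_{12}$, so we get $\delta_1(f)z=z\delta_2(f)$. Taking norms and varying $z$ shows that the two gradients of $f$ have the same length almost everywhere. By (L3), $Q_1=Q_2$. So here equivalent semigroups are already conjugate.

This also shows that (L3) cannot be omitted. On $L^\infty[0,1]$ consider the heat semigroups with periodic and with Neumann boundary conditions. The choice $\cA_{ii}=\cC_i$, $\cA_{12}=\cA_{21}=H^1_0[0,1]$, $F=M_2(L^2[0,1])$, and $D=\frac d{dx}$ satisfies (L1) and (L2). But the generators have different spectra, so the semigroups are not equivalent.
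\end{ex}

We now work out a family in which neither the von Neumann algebra nor the index gives any information. Write $e(s)=e^{2\pi is}$. For a lattice $\Lambda\subset\C$, let $\omega$ be the positive multiple of the area form with $\omega(\Lambda,\Lambda)=\Z$. For irrational $\theta$, let $\cB(\theta,\Lambda)$ be the twisted group von Neumann algebra with
\[
u_mu_n=e\bigl(\tfrac12\theta\,\omega(m,n)\bigr)u_{m+n}\qquad(m,n\in\Lambda).
\]
It is the hyperfinite factor of type $\mathrm{II}_1$. The plane acts on it by $\alpha_x(u_m)=e(\omega(x,m))u_m$. Let $T^{\theta,\Lambda}$ be the semigroup generated by the Euclidean Laplacian of this action. Its derivation is the gradient, with values in $L^2(\cB)\otimes\C^2$. So all these semigroups have the same index, and all their dilations act on the hyperfinite factor of type $\mathrm{II}_\infty$.

\begin{thm}\label{torus}
$T^{\theta,\Lambda}$ and $T^{\theta',\Lambda'}$ are equivalent if and only if one of the pairs $(\theta',\Lambda')$ and $(-\theta',\overline{\Lambda'})$ has the form
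\[
\Bigl(\frac{a\theta+b}{c\theta+d},\ z(c\theta+d)\Lambda\Bigr),
\qquad
\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\Z),\quad |z|=1.
\]
\end{thm}

\begin{proof}
Objects belonging to the second pair carry a prime. Rotating $\Lambda$, replacing $\theta$ by $\theta+1$, and passing to $(-\theta,\overline\Lambda)$ all give conjugate semigroups.

For sufficiency it is therefore enough to treat $(\theta',\Lambda')=(-1/\theta,\theta\Lambda)$. Take Weyl operators on $L^2(\R)$ with $W(x)W(y)=e(\omega(x,y)/2\theta)W(x+y)$, and put $u_mh=W(\theta m)h$ and $hu'_{\theta m}=W(m)h$. Then
\begin{equation}\label{cov}
W(x)(ahb)=\alpha_x(a)\,W(x)(h)\,\alpha'_x(b).
\end{equation}
The Schwartz space is an equivalence bimodule between the two smooth rotation algebras, its inner products span these algebras, and the derivative of $W$ at $0$ is a Hermitian connection on it \cite{Con80,Rie}. This is a link.

For necessity, take a real link. The factor $N$ is finite. Since $F$ is generated by $F_1$, we have $F=L^2(N)\otimes\C^2$ with its standard $J$. The identification of $p_2Fp_2$ with $F_2$ is a bimodule unitary commuting with $J$, so it is given by a real orthogonal matrix. After rotating and possibly reflecting the second pair, we may assume that this matrix is $1$.

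\emph{Step 1: integrating the connection.}
Let $K=p_1L^2(N)p_2$, an irreducible bimodule. By Lemma \ref{closable}, $D|_{\cA_{12}}$ has a closure $\nabla$. Its component $\nabla_x$ in direction $x$ is skew-symmetric, because $\tau\circ\delta_2=0$. By Corollary \ref{corecor}, the domain of $\nabla$ is invariant under multiplication with $u_m$ and $u'_n$, and the Leibniz rule holds for these products.

Fix $x$ and $\ve>0$. The closed sectorial form
\[
\mathfrak a(k,h)=\ve(\nabla k|\nabla h)-(k|\nabla_xh)
\]
defines a contraction semigroup $V_t$ on $K$. Differentiating $\|V_th\|^2$ gives
$2\ve\int_0^\infty\|\nabla V_th\|^2dt\le\|h\|^2$, and the same holds for $V_t^*$. For $u=u_m$ we have $\nabla(uh)=u(\nabla h+ih\otimes\gamma)$, where $\gamma\cdot x=2\pi\omega(x,m)$. So the form of the semigroup $e^{-it\gamma\cdot x}u^*V_tu$ differs from $\mathfrak a$ by at most a constant times
\[
\ve\bigl(\|\nabla k\|\|h\|+\|k\|\|\nabla h\|+\|k\|\|h\|\bigr).
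\]
By Duhamel's formula, $\|V_1u-\alpha_x(u)V_1\|=O(\sqrt\ve)$. The same argument applies on the right. Hence a weak limit point $W(x)$ of $V_1$ as $\ve\to0$ satisfies \eqref{cov}. From $(k|h-V_1h)=\int_0^1\mathfrak a(k,V_th)\,dt$ we get
\[
|(k|h-W(x)h)|\le\|\nabla_xk\|\,\|h\|\qquad(k\in\dom\nabla).
\]
So the contractions $W(x)$ tend to $1$ as $x\to0$, weakly and therefore strongly. By irreducibility, $W(x)$ is a multiple of a unitary. Normalizing and taking powers, we find for every $x$ a unitary $W(x)$ satisfying \eqref{cov}, unique up to a phase. The commutators of these unitaries form a separately continuous alternating bicharacter. So, for some $s\in\R$,
\begin{equation}\label{comm}
W(y)W(x)W(y)^*=e(s\,\omega(y,x))\,W(x).
\end{equation}

\emph{Step 2: comparing inner automorphisms.}
By Fourier expansion, $\alpha_x$ is inner if and only if $x=m+\theta n$ with $m,n\in\Lambda$, and then $\alpha_x=\Ad u_n$. In this case $u_n^*W(x)$ commutes with the left action, so it is a right multiplication, and $\alpha'_x$ is inner, too. By symmetry, $\Lambda+\theta\Lambda=\Lambda'+\theta'\Lambda'$. For $x=m+\theta n=m'+\theta'n'$, the unitary $W(x)$ is a multiple of $h\mapsto u_nh(u'_{n'})^*$. Write $\omega'=\kappa\omega$. Now \eqref{cov} and \eqref{comm}, for all $y$, give
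\begin{equation}\label{nn}
\kappa n'=n-sx.
\end{equation}
Thus $x\in\Lambda'$ if and only if $(1-s\theta)n=sm$. As $\Lambda'\ne\{0\}$, we have $s:(1-s\theta)=c:d$ with coprime integers $c,d$, and the solutions are $(m,n)=(dj,cj)$ with $j\in\Lambda$. With $\mu=c\theta+d$ we obtain $\Lambda'=\mu\Lambda$, $\kappa=\mu^{-2}$, and $s=c/\mu$. So \eqref{nn} reads $n'=\mu(dn-cm)$. Choose integers $a,b$ with $ad-bc=1$. For $x=(a\theta+b)j$ we get $n'=\mu j$, that is, $(a\theta+b-\theta'\mu)j\in\mu\Lambda$ for all $j\in\Lambda$. Hence $\theta'-(a\theta+b)/\mu$ is an integer, which can be absorbed into $a$ and $b$.
\end{proof}

In particular, the stable cocycle conjugacy class of the dilation determines the $GL_2(\Z)$-orbit of $\theta$, that is, the Morita class of the rotation $C^*$-algebra.

\section{Proof of Theorem \ref{main}}\label{proofSEC}

We start with two facts about a real calculus $(\cA,F,D)$. Put $Q(x,y)=(Dx|Dy)$. Expanding by the Leibniz rule and using $J$ gives
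\begin{equation}\label{unique}
2(Dx|D(b)c)=Q(x,bc)+Q(xc^*,b)-Q(c^*,x^*b).
\end{equation}
So the form determines $D$ and the closed bimodule it generates, up to a unitary. The second fact allows us to replace approximations by bounded ones.

\begin{lem}\label{trunc}
Suppose $y_n\in\cA$ converges in $L^2$ to a bounded element $u$. Then there are polynomials $g_n$ such that $u_n=y_ng_n(y_n^*y_n)$ is bounded in operator norm, converges to $u$ in $L^2$, and satisfies $\|Du_n\|\le\|Dy_n\|$.
\end{lem}

\begin{proof}
Put $\tilde y=\bigl(\begin{smallmatrix}0&y\\y^*&0\end{smallmatrix}\bigr)$ and apply $D$ entrywise, so that $\|D\tilde y\|^2=2\|Dy\|^2$. For a real polynomial $h$ with $h(0)=0$, the vector $Dh(\tilde y)$ arises from $D\tilde y$ by applying the divided difference of $h$, evaluated at the left and right actions of $\tilde y$. Hence $\|Dh(\tilde y)\|\le\|D\tilde y\|$ if $|h'|\le1$ on $[-\|y\|,\|y\|]$.

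Let $f$ be a bounded odd $C^1$ function with $|f'|\le1$ and $f(s)=s$ for $|s|\le\|u\|$. Choose odd polynomials $h_n$ with $|h_n'|\le1$ and $|h_n'-f'|\le n^{-1}(1+\|y_n\|)^{-1}$ on $[-\|y_n\|,\|y_n\|]$. Define $u_n$ by $\tilde u_n=h_n(\tilde y_n)$. Then $\tilde u_n-f(\tilde y_n)$ tends to $0$ in both norms, and $\|f(\tilde y_n)-\tilde u\|_2\le\|\tilde y_n-\tilde u\|_2$, because $f$ is $1$-Lipschitz.
\end{proof}

The semigroup that implements a Morita equivalence preserves the trace, since it does so on the diagonal corners. But it need not be symmetric. So let $S$ be any trace preserving Markov semigroup on $(N,\tau)$, with product system $E$ and unit $\xi$. On $L^2(N)$ we have $S_t=e^{-tL}$, and the adjoints $\hS_t$ form another trace preserving Markov semigroup. Put
\[
\fn=N\cap L^2(N),\qquad\cD=N\cap\dom L,\qquad\hD=N\cap\dom L^*.
\]
The spaces $\cD$ and $\hD$ are $*$-invariant. Averaging over short times shows that every element of $\fn$ is the $L^2$-limit of a bounded sequence from either of them. A projection fixed by $S$ commutes with $\xi_t$, and multiplication by it commutes with $S$ and $\hS$.

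Let $H_t$ be the Hilbert space completion of $\{v\in E_t\colon\tau\langle v,v\rangle<\infty\}$. The words with letters in $\fn$ are total in $H_t$. As $S$ is unital and preserves $\tau$, the maps $\lambda_sv=\xi_sv$ and $\rho_sv=v\xi_s$ are isometries $H_t\to H_{t+s}$. On words, their adjoints are given by
\begin{equation}\label{adj}
\lambda_s^*(a\xi_sv)=S_s(a)v,\qquad\rho_s^*(v\xi_sc)=v\hS_s(c).
\end{equation}
Reversing a word and replacing each letter by its adjoint defines an antiunitary from $H_t$ onto the corresponding space for $\hS$. (Compute the inner product of two words by moving each $S_{t_k}$ to the other side of the trace.) We call this map the \emph{reflection}.

For $x,y\in\fn$ and $0<\ve<1$ put
\[
d_\ve x=\frac{i}{\sqrt{2\ve}}(x\xi_\ve-\xi_\ve x)\in H_\ve,
\qquad
Q_\ve(x,y)=\frac1\ve(x|y-S_\ve y).
\]
Each $d_\ve$ is a derivation, and $\|d_\ve x\|^2=\|d_\ve x^*\|^2=\re Q_\ve(x,x)$. In particular,
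\begin{equation}\label{energy}
\|d_\ve x\|^2\le\|x\|_2\|Lx\|_2\quad(x\in\cD),
\qquad
\|d_\ve x\|^2\le\|x\|_2\|L^*x\|_2\quad(x\in\hD).
\end{equation}
So $\cC_S=\{x\in\fn\colon\sup_\ve\|d_\ve x\|<\infty\}$ is a $*$-algebra containing $\cD$ and $\hD$. If $S$ is symmetric, then $Q_\ve(x,x)\uparrow Q(x)$, and $\cC_S$ is the Dirichlet algebra.

As in Wirth's construction of derivations \cite{Wir}, we pass to an ultraproduct. Fix an ultrafilter on $(0,1)$ converging to $0$, and let $\cH$ be the ultraproduct of the $N$-bimodules $H_\ve$. We get a derivation $d=(d_\ve)\colon\cC_S\to\cH$. Reflection sends $dx$ to $d(x^*)$. A sequence $x_n\in\cC_S$ will be called \emph{null} if $\|x_n\|_2\to0$, while $\|x_n\|$ and $\sup_\ve\|d_\ve x_n\|$ are bounded.

The actions on $\cH$ are not normal. The following lemma is our substitute for normality. Its second part adapts the usual criterion for conservativeness; compare \cite{Wir}.

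\begin{lem}\label{contlem}
Let $p$ be a projection fixed by $S$ such that $S$ is symmetric on $pNp$, and let $b\in\cD p$.
\begin{enumerate}
\item If $c_n\in p\,\cC_S$ is null, then $\sup_\ve\|d_\ve(b)c_n\|\to0$.
\item $db$ lies in the closure of $d(b)\,p\,\cC_Sp$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $2\ve\langle d_\ve b,d_\ve b\rangle=S_\ve(b^*b)-S_\ve(b^*)b-b^*S_\ve(b)+b^*b$. So for self-adjoint $z\in p\fn p$,
\begin{equation}\label{carre}
2(d_\ve b|d_\ve(b)z)=2\re Q_\ve(bz,b)-Q_\ve(z,b^*b).
\end{equation}

(1) Insert the null sequence $z_n=c_nc_n^*$. The first term is at most $2\|b\|\|z_n\|_2\|Lb\|_2$. On the symmetric corner, $Q_\ve(x,y)=(d_\ve x|d_\ve y)$. So for $y\in p\cD p$,
\[
|Q_\ve(z_n,b^*b)|\le\|dz_n\|\,\|d(b^*b-y)\|+\|z_n\|_2\|Ly\|_2.
\]
The claim follows, because $p\cD p$ is a core for the form of the corner.

(2) Choose projections $e_k\uparrow p$ of finite trace, and put $z_k=(1+L)^{-1}e_k\in p\cD p$. Then $0\le z_k\uparrow p$ and $Lz_k=e_k-z_k$. Letting $\ve\to0$ in \eqref{carre} gives
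\[
2(db|d(b)z_k)=2\re(bz_k|Lb)-\tau\bigl((e_k-z_k)b^*b\bigr).
\]
As $k\to\infty$, this tends to $2\re(b|Lb)=2\|db\|^2$. Hence $d(b)z_k\to db$.
\end{proof}

Apply this to a symmetric semigroup $T$ and $p=1$. Since $\cD$ is a core, the closed span of $d(\cC_T)\cC_T$ contains $d(\cC_T)$. By the Leibniz rule it is a bimodule and is invariant under reflection. So it gives a real calculus, and by \eqref{unique} we may identify it with $F_T$, and $d$ with $\delta$.

\begin{cor}\label{corecor}
Let $T$ be symmetric.
\begin{enumerate}
\item If $c_n\in\cC_T$ is null and $v\in F_T$, then $vc_n\to0$, $c_nv\to0$, and $\delta c_n\to0$ weakly.
\item If the subspace $\cK\subset\cC_T$ is a core and $u\in\cC_T$, then there are $u_n=y_ng_n(y_n^*y_n)$, with $y_n\in\cK$ and polynomials $g_n$, such that $u_n-u$ is null. If $\cK$ is also a $*$-algebra, then $F_T=\cls\cK\delta(\cK)\cK$.
\end{enumerate}
\end{cor}

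\begin{proof}
By Lemma \ref{contlem}, $vc_n\to0$ for the total set of vectors $v=\delta(b)c$ with $b\in\cD$ and $c\in\cC_T$. Reflection gives the statement on the left. A null sequence tends to $0$ weakly in the Hilbert space $\dom Q$, on which $\delta$ is bounded. This proves (1). Part (2) follows from Lemma \ref{trunc} and (1).
\end{proof}

We now introduce the two averages. For $0\le s\le s+\ve\le t$, let
$\pi_{s,\ve}=\rho_{t-s-\ve}^*\lambda_s^*\colon H_t\to H_\ve$ be the compression to the window $[s,s+\ve]$. Define
\[
Y_tw=\int_0^t\pi_{s,0}w\,ds\in L^2(N),
\qquad
C_{t,\ve}w=\frac{i}{\sqrt{2\ve}}\int_0^{t-\ve}(1-\lambda_\ve\lambda_\ve^*)\pi_{s,\ve}w\,ds\in H_\ve.
\]
By \eqref{adj} the integrands are piecewise continuous for words, so they are measurable for all $w$.

\begin{lem}\label{avlem}
We have $\|C_{t,\ve}\|\le\sqrt{t/2}$, so these maps define a bounded map $C_t\colon H_t\to\cH$. For a word $w$ as in \eqref{word} with letters in $\fn$, put $b_1=a_0$, $b_{k+1}=S_{t_k}(b_k)a_k$ and $c_n=a_n$, $c_{k-1}=a_{k-1}\hS_{t_k}(c_k)$. Then
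\begin{equation}\label{split}
Y_tw=\sum_{k=1}^nY_{t_k}(b_k\xi_{t_k}c_k),
\qquad
C_tw=\sum_{k=1}^nC_{t_k}(b_k\xi_{t_k}c_k).
\end{equation}
If $p$ is as in Lemma \ref{contlem}, $b\in\cD p$, and $c\in p\hD$, then
\begin{equation}\label{onegap}
Y_t(b\xi_tc)=\int_0^tS_s(b)\hS_{t-s}(c)\,ds,
\qquad
C_t(b\xi_tc)=\int_0^td(S_sb)\hS_{t-s}(c)\,ds,
\end{equation}
and $(s,r)\mapsto d(S_sb)\hS_r(c)$ is norm continuous.
\end{lem}

\begin{proof}
Put $f(s)=\|\lambda_s^*w\|^2$. The maps $\rho_r$ intertwine the projections $\lambda_\ve\lambda_\ve^*$. Therefore
\[
\|(1-\lambda_\ve\lambda_\ve^*)\pi_{s,\ve}w\|^2
\le\|(1-\lambda_\ve\lambda_\ve^*)\lambda_s^*w\|^2=f(s)-f(s+\ve).
\]
The integral of the right-hand side over $[0,t-\ve]$ is at most $\ve\|w\|^2$. The Cauchy--Schwarz inequality gives the bound.

Suppose the window lies inside the $k$th time interval of $w$, at distances $s'$ and $r'$ from its left and right ends. Then \eqref{adj} gives $\pi_{s,\ve}w=S_{s'}(b_k)\xi_\ve\hS_{r'}(c_k)$. The remaining values of $s$ have measure at most $n\ve$, so they contribute $O(\sqrt\ve)$ to $C_{t,\ve}w$. This proves \eqref{split} and the first formula in \eqref{onegap}.

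For $x\in\cD$ and $y\in N$ we have
\[
\frac{i}{\sqrt{2\ve}}(1-\lambda_\ve\lambda_\ve^*)(x\xi_\ve y)
=d_\ve(x)y+\frac{i}{\sqrt{2\ve}}\,\xi_\ve(x-S_\ve x)y,
\]
and the last term has norm at most $\sqrt\ve\,\|Lx\|_2\|y\|$. It remains to see that the functions $(s,r)\mapsto d_\ve(S_sb)\hS_r(c)$ are equicontinuous in $\ve$. For the variable $s$ this follows from \eqref{energy}, uniformly in $r$. If $r_n\to r$, then $\hS_{r_n}c-\hS_rc$ is null by \eqref{energy}, and Lemma \ref{contlem}(1) applies.
\end{proof}

The next proposition is the central step.

\begin{prop}
In Theorem \ref{main}, (2) implies (3).
\end{prop}

\begin{proof}
Let $S$ implement the Morita equivalence. By reflection, $\hS$ satisfies \eqref{Morita}, too. We write $\cD_{ij}=p_i\cD p_j$, and similarly for $\hD$ and $\fn$. We have $p_i\cC_Sp_i=\cC_i$ and $F_i\subset p_i\cH p_i$. Let $\cA\subset\cC_S$ be the $*$-algebra generated by $\cC_1$, $\cC_2$, $\cD$, and $\hD$, and put
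\[
G_i=\cls\cA F_i\cA\subset\cH.
\]
Then $\cA_{ij}\subset\cA$, $\cA_{ii}=\cC_i$, and $p_iG_ip_i=F_i$. We have to show (L3), and that $G_1=G_2\supset d(\cA)$.

\emph{Step 1: $\ls\cD_{21}\hD_{12}$ is a core for $Q_2$.}
The map $Y_t$ sends $p_2H_tp_2$ into $L^2(\cB_2)$. For $f\in\fn_{22}$ we have $Y_t^*f=\int_0^t\xi_sf\xi_{t-s}\,ds$. As in the Kipnis--Varadhan estimate \cite{KiVa}, with $L_2$ the generator of $T^2$,
\[
\|Y_t^*f\|^2=\int_0^t\!\!\int_0^t(f|T^2_{|s-r|}f)\,ds\,dr\le2te^t\,(f|(1+L_2)^{-1}f).
\]
By duality, $Y_t$ is bounded from $p_2H_tp_2$ into $\dom Q_2$ with its form norm.

Let $R$ be the closure of $\ls\cD_{21}\hD_{12}$ in $\dom Q_2$. For $b\in\cD_{21}$ and $c\in\hD_{12}$, the first integrand in \eqref{onegap} takes values in $R$. It is continuous in $L^2$ and, by \eqref{energy}, bounded in form norm, so it is weakly continuous in $\dom Q_2$. Hence $Y_t(b\xi_tc)\in R$. By approximation, this holds for all $b\in\fn_{21}$ and $c\in\fn_{12}$.

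By \eqref{Morita} for $i=1$, and since $p_1$ has central support $1$, the words with $a_0\in\fn_{21}$, $a_n\in\fn_{12}$, and all other letters in $\fn_{11}$ are total in $p_2H_tp_2$. For such words, $b_k\in\fn_{21}$ and $c_k\in\fn_{12}$. So \eqref{split} shows that $Y_t(p_2H_tp_2)\subset R$. For $u\in\cC_2$, the elements
\[
\frac1tY_t(u\xi_t)=\frac1t\int_0^tT^2_s(u)\,ds
\]
converge to $u$ in form norm as $t\to0$. Thus $R=\dom Q_2$. Taking adjoints, also
\[
\cK=\ls\hD_{21}\cD_{12}
\]
is a core for $Q_2$. Exchanging the indices, we obtain both parts of (L3).

\emph{Step 2: $d(\cD_{12})\hD_{21}\subset F_1$.}
For $b,c\in\cD_{11}=\hD_{11}$, formula \eqref{onegap} gives $C_t(b\xi_tc)\in F_1$. By approximation the same holds for $b,c\in\fn_{11}$. By \eqref{split} and \eqref{Morita}, it follows that $C_t(p_1H_tp_1)\subset F_1$. Now let $b\in\cD_{12}$ and $c\in\hD_{21}$. Then $b\xi_tc\in p_1H_tp_1$, and Lemma \ref{avlem} with $p=p_2$ yields
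\[
d(b)c=\lim_{t\to0}\frac1tC_t(b\xi_tc)\in F_1.
\]

\emph{Step 3: conclusion.}
Let $b\in\cD_{12}$ and $u\in\cC_2$. Corollary \ref{corecor}(2), applied to $\cK$, gives $u_n\in\ls\hD_{21}\cA_{12}$ such that $u_n-u$ is null. By Step 2, $d(b)u_n\in G_1$. By Lemma \ref{contlem}(1), $d(b)u\in G_1$, and by Lemma \ref{contlem}(2), $db\in G_1$. So $d(\cD_{12})\subset G_1$. The same statement for $\hS$, reflected, says that $d(\hD_{21})\subset G_1$.

By the Leibniz rule, $\delta_2(\cK)\subset G_1$. As $\cK$ is a core, $F_2\subset G_1$, and so $G_2\subset G_1$. Exchanging the indices shows that $G_1=G_2$, and that this bimodule contains $d(\cD_{21})$ and $d(\hD_{12})$. The diagonal corners of $\cD$ and $\hD$ lie in $\cC_1$ and $\cC_2$. So $d$ maps all generators of $\cA$ into $G_1$, and $(\cA,G_1,d)$ is a link.
\end{proof}

A link carries two real structures, one from each corner. We correct their difference by a square root.

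\begin{prop}
In Theorem \ref{main}, (3) implies (4).
\end{prop}

\begin{proof}
Let $J_1$ be the involution of $F_1$. For $a\in\cA p_1$, $v\in F_1$, and $c\in p_1\cA$, put $J(avc)=c^*J_1(v)a^*$. Since $(avc|a'v'c')=(v|a^*a'v'c'c^*)$ is computed inside $F_1$, this defines an antiunitary involution of $F$. It extends $J_1$ and satisfies $J(xwy)=y^*J(w)x^*$. In the same way, the involution of $F_2$ extends to $J'$.

The unitary $U=JJ'$ commutes with both actions, and $JUJ=U^*$. Hence $Jg(U)J=g(U)^*$ for every bounded Borel function $g$. The formula $D^\dagger x=JD(x^*)$ defines a derivation with $D^\dagger=D$ on $\cA_{11}$ and $D^\dagger=UD$ on $\cA_{22}$. Let $V$ be a Borel square root of $U$ with $\re V\ge0$, and put
\[
D'=(1+V)^{-1}(VD+D^\dagger).
\]
This is a derivation satisfying (L1). It is real, because
\[
JD'(x^*)=(1+V^*)^{-1}(V^*D^\dagger x+Dx)=D'x.
\]
Finally, $D'=\delta_1$ on $\cA_{11}$ and $D'=V\delta_2$ on $\cA_{22}$. Composing the identification of $F_2$ and $p_2Fp_2$ with $V$, we get a real link.
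\end{proof}

\begin{lem}\label{closable}
The derivation of a real link is closable.
\end{lem}

\begin{proof}
It suffices to show that $\|D\cdot\|$ is lower semicontinuous on $\cA$ for the $L^2$-norm. By Lemma \ref{trunc}, we need only consider sequences that are bounded in operator norm. So it is enough to prove that $Dx_n\to0$ weakly whenever $\|x_n\|$ and $\|Dx_n\|$ are bounded and $\|x_n\|_2\to0$.

For all $a\in p_1\cA$ and $c\in\cA p_1$, the sequence $ax_nc$ is null in $\cC_1$. Since $F=\cls\cA F_1\cA$, Corollary \ref{corecor}(1) implies that $wx_nc\to0$ and $ax_nw\to0$ for every $w\in F$. By the same corollary,
\[
aD(x_n)c=\delta_1(ax_nc)-D(a)x_nc-ax_nD(c)\longrightarrow0
\]
weakly. The vectors $a^*vc^*$ with $v\in F_1$ are total in $F$, so $Dx_n\to0$ weakly.
\end{proof}

\begin{prop}
In Theorem \ref{main}, (4) implies (2).
\end{prop}

\begin{proof}
By Lemma \ref{closable} and \cite{CS}, the closure of $\|D\cdot\|^2$ defines a symmetric semigroup $S$ of normal completely positive contractions on $N$. By (L1) the form is the orthogonal sum of its four corners. By (L2) and (L3) its diagonal corners are $Q_1$ and $Q_2$. So $S$ restricts to $T^i$ on $\cB_i$, and in particular it is unital. We use the notation introduced above for this $S$.

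Let $E^0_t\subset E_t$ be the strongly closed span of the words in the unit $p_1\xi$ with letters in $N$, and let $P_t$ be the projection onto it. We show that $P_t=1$. This gives \eqref{Morita} for $i=1$, and the other case is the same.

The $P_t$ are bimodule maps, and $P_{s+t}=P_s\odot P_t$, because $E^0_s\odot E^0_t=E^0_{s+t}$. So $P_t\xi_t$ is a unit, and
\[
S^0_t(x)=\langle P_t\xi_t,xP_t\xi_t\rangle\qquad(t>0)
\]
is a semigroup. It leaves $\cB_2$ invariant, and both $S^0_t$ and $S_t-S^0_t$ are completely positive. We have $(x|S^0_ty)=(\xi_tx|P_t(y\xi_t))$ for $x,y\in\fn$. Since $P_t$ commutes with the reflection, $S^0_t$ is a self-adjoint contraction on $L^2(N)$. It is positive, being the square of $S^0_{t/2}$.

By (L2) and Corollary \ref{corecor}(2), $F=\cls\cA D(\cA_{11})\cA$. The real derivations $D$ and $d$ have the same form on $\cA$. So, by \eqref{unique},
\[
d(\cA)\subset\cls\cA\,d(\cA_{11})\cA.
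\]
The projection $(P_\ve)$ on $\cH$ fixes the right-hand side. Therefore, along the ultrafilter,
\[
\|(1-P_\ve)(x\xi_\ve-\xi_\ve x)\|=o(\sqrt\ve)\qquad(x\in\cA).
\]
For $a\in\cA_{21}$ and $b\in\cA_{12}$ we have $a\xi_\ve b\in E^0_\ve$. Hence both $(1-P_\ve)(ab\xi_\ve)$ and $(1-P_\ve)(\xi_\ve ab)$ are $o(\sqrt\ve)$. It follows that
\[
(y|(S_\ve-S^0_\ve)y)=o(\ve)\qquad\text{for all }y\in I:=\ls\cA_{21}\cA_{12}.
\]
Now $(y|S^0_\ve y)$ is monotone in $\ve$, and $I$ is dense in $L^2(\cB_2)$. So $S^0$ is strongly continuous on $L^2(\cB_2)$, and the form of its generator $L^0$ agrees with $Q_2$ on $I$. As $I$ is a core for $Q_2$, we get for $f\in L^2(\cB_2)$
\[
(f|(1+L^0)^{-1}f)\ge\sup_{y\in I}\bigl(2\re(f|y)-\|y\|_2^2-Q_2(y)\bigr)=(f|(1+L_2)^{-1}f).
\]
For a projection $f\in\cB_2$ of finite trace, this says that
\[
\int_0^\infty e^{-t}\,\tau\bigl(f(S_t-S^0_t)(f)\bigr)\,dt\le0.
\]
The integrand is continuous and nonnegative, so it vanishes. Letting $f\uparrow p_2$, we obtain $(S_t-S^0_t)(p_2)=0$, that is, $p_2\xi_t\in E^0_t$. Hence $\xi_t\in E^0_t$ for all $t$, and $E^0=E$.
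\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The three propositions show that (2), (3), and (4) are equivalent, and none of them changes the linking algebra. We add the short argument for the equivalence of (1) and (2), to account for our conventions on continuity and traces.

Assume (2), and let $(M,\Theta,q)$ be the minimal dilation of $S$. The projections $\Theta_t(p_i)$ increase to $\Theta$-fixed projections $r_i$ with $r_1+r_2=1$. By \eqref{Morita}, $\Theta_t(p_i)Mp_i=E^i_t$. So the restriction of $\Theta$ to $r_iMr_i$ is the minimal dilation of $T^i$. In $M\bar\otimes\cB(\ell^2)$, the projections $r_i\otimes1$ are $\sigma$-finite, properly infinite, and of central support $1$. Hence there is $v$ with $v^*v=r_2\otimes1$ and $vv^*=r_1\otimes1$. The isomorphism $\Ad v$ and the cocycle $w_t=v^*(\Theta_t\otimes\id)(v)$ give (1).

Assume (1). We may write the two amplified dilations as $\Ad w_t\circ\vartheta_t$ and $\vartheta_t$ on one algebra. On the algebra $M$ of $2\times2$ matrices over it, put $\Theta_t=\Ad\operatorname{diag}(w_t,1)\circ(\id\otimes\vartheta_t)$. Let $p_i$ be the projection of the $i$th dilation, tensored with a rank-one projection and placed in the $i$th diagonal corner. Put $q=p_1+p_2$. Then $N=qMq$ is a linking algebra, and $S_t=q\Theta_t(\cdot)q$ is a Markov semigroup that restricts to $T^1$ and $T^2$. By minimality, the diagonal corners of the product system $\Theta_t(q)Mq$ are the $E^i_t$. Since $p_i$ has central support $1$, each of them generates the whole product system over $N$. So this is the product system of $S$, and \eqref{Morita} holds.
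\end{proof}

\end{document}
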